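\documentclass[11pt, notitlepage]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\Roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\LIM}{LIM}

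\title{The Equivariant Fried Conjecture for Suspension Flow of an Equivariant Diffeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equivariant Fried conjecture compares the value at zero of an equivariant Ruelle $\zeta$-function with equivariant analytic torsion, for an element $g$ of a group acting properly and cocompactly. Hochs and Pirie related these two quantities for suspensions of isometries, under several auxiliary hypotheses. We treat odd-dimensional suspensions of general equivariant diffeomorphisms, with any invariant metric, for $g$ in a class that includes all elements of discrete groups. Whenever the flow is $g$-nondegenerate, the $\zeta$-function converges and equals a Witten-deformed torsion, up to an explicit factor. The conjecture follows under a spectral gap condition. We give necessary and sufficient conditions for it when the group is compact, and for isometries of connected manifolds. For isometries and cocompact centralisers it holds with no extra hypothesis. Counterexamples show that it fails for general suspension flows, even for an Anosov flow and a compact group.
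\end{abstract}

\tableofcontents

\section{Introduction}

Fried's conjecture \cite{Fried} predicts that the periodic orbits of suitable flows on a compact manifold determine its Ray--Singer analytic torsion \cite{RS}. Hochs and Saratchandran \cite{HS1,HS2} extended both sides to proper cocompact actions and asked when they still agree. Hochs and Pirie \cite{HP} gave the first answer for a general class of flows, the suspensions of equivariant isometries. Here we remove the isometry assumption and most of their other hypotheses, and we identify obstructions to the conjecture.

\subsection*{Motivation}

Let a unimodular locally compact group $G$ act properly and cocompactly on a manifold $Y$, commuting with a diffeomorphism $T$. Let $M$ be the suspension of $T$, with its flow $\varphi$ and a flat Hermitian $G$-bundle $E$. Fix $g\in G$, with centraliser $Z$. The equivariant Ruelle $\zeta$-function $R^g$ counts flow curves with $\gamma(l)=g\gamma(0)$. The conjectured equality is
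\begin{equation}\label{eq:Fried}
R^g(0)=T_g(\nabla^E)^2,
\end{equation}
where $T_g$ is equivariant analytic torsion, $M$ is odd-dimensional, and the Laplacian $\Delta_E$ has no $L^2$-kernel.

The main theorem of \cite{HP} is the identity
\begin{equation}\label{eq:HP}
R^g(\sigma)=e^{\sigma\chi_0}\,T_g(\nabla^E,\sigma^2)^2
\end{equation}
for large $\sigma$. Here $\chi_0$ is an equivariant Euler characteristic of $Y$, and the torsion is formed with $\Delta_E+\sigma^2$. That theorem assumes that $T$ is an isometry, that $g$ lies in a compact subgroup, that $R^g$ converges absolutely, and that certain cutoff functions are compatible. It also assumes positivity of Novikov--Shubin numbers or vanishing of certain traces on harmonic forms. For non-compact $G$, the passage from \eqref{eq:HP} to \eqref{eq:Fried} is conditional on the existence of the torsion.

One would like to know whether \eqref{eq:Fried} holds for all nondegenerate suspension flows, and what replaces it if it does not. A related question, raised in \cite{HP}, is whether the equivariant conjecture for compact $G$ holds wherever the classical one does.

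\subsection*{Results}

We assume that the conjugacy class of $g$ is properly embedded and grows at most exponentially (Definition \ref{def:adm}). This follows from the hypotheses of \cite{HP}, and is automatic for discrete groups.

Let $\omega$ be the closed one-form pulled back from the base of $M\to\R/\Z$. Our main result, Theorem \ref{thm:main}, concerns any equivariant diffeomorphism whose suspension is oriented, odd-dimensional and $g$-nondegenerate. It says that $R^g$ converges on a half-plane and that, for every invariant metric on $M$,
\begin{equation}\label{eq:intro}
R^g(\sigma)=e^{\sigma\chi_0}\,T_g(\nabla^E+\sigma\omega)^2
\end{equation}
for large real $\sigma$. For an isometry and the product metric, the Laplacian of $\nabla^E+\sigma\omega$ is $\Delta_E+\sigma^2$, so \eqref{eq:intro} becomes \eqref{eq:HP}. We also show that $\log T_g(\nabla^E+z\omega)$ is harmonic in $z$ wherever the deformed Laplacian has a sufficient spectral gap. At $\sigma=0$ we obtain the following.
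\begin{enumerate}
\item The conjecture holds if the gap persists for all $\sigma\ge0$ (Corollary \ref{cor:Fried}). For semisimple elements of connected semisimple Lie groups with finite centre, it suffices that $T$ has no eigenvalue in $[1,\infty)$ on the twisted cohomology of $Y$. For compact $G$, we compute the ratio of the two sides of \eqref{eq:Fried} (Theorem \ref{thm:cpt}).
\item For isometries, \eqref{eq:HP} needs none of the auxiliary hypotheses above. If $Y$ is connected, or $g$ lies in a compact subgroup, the conjecture holds exactly when a mean Lefschetz number vanishes. If $G/Z$ is compact, it always holds (Theorem \ref{thm:isom}).
\item The unconditional conjecture for suspension flows is false, and the question about compact groups has a negative answer (Theorem \ref{thm:counter}).
\end{enumerate}
When $G$ is non-compact and $T$ is not an isometry, our condition for \eqref{eq:Fried} is sufficient, and we do not obtain a necessary and sufficient one.

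For trivial $G$, the relation between Witten-deformed torsion and the Lefschetz $\zeta$-function is due to Marcsik \cite{Marcsik}; see Theorem 4.9 in \cite{BH}, and \cite{Lee} for isometries. Lott \cite{Lott} computed delocalised torsion for mapping tori, for covering groups that are extensions of $\Z$ by finite groups. The proof in \cite{BH} uses the Bismut--Zhang theorem, which is not available in our setting. We instead compare two contractions of the de Rham complex, one from Hodge theory and one from the flow. This point of view on the classical conjecture appears in \cite{HKS,CD,BS}. The supertrace giving the derivative of torsion was studied on compact manifolds in \cite{ALKL}. Fixing a constant by a large parameter expansion is a method of \cite{BFK}, and gap conditions adapted to the growth of a conjugacy class occur in \cite{CWXY,HS1}.

\subsection*{Outline of this paper}

Section \ref{sec:prelim} contains definitions and precise statements. Section \ref{sec:heat} gives heat kernel estimates and a fixed point formula. We compute the deformed torsion in Section \ref{sec:deform} and the $\zeta$-function in Section \ref{sec:Ruelle}. Section \ref{sec:Fried} deals with the value at zero, including the counterexamples.

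\section{Preliminaries and Results}\label{sec:prelim}

\subsection{Equivariant Analytic Torsion}

Let $G$ be a unimodular locally compact group. It acts properly and cocompactly on an oriented Riemannian manifold $M$, by orientation-preserving isometries. We allow $M$ to be disconnected, and put $d(m,m')=\infty$ for points in different components. Fix $g\in G$ with unimodular centraliser $Z$. Let $\mu$ be the image of the invariant measure on $G/Z$ under $hZ\mapsto hgh^{-1}$. Choose a cutoff function, that is, $0\le\psi\in C_c^\infty(M)$ with $\int_G\psi(xm)\,dx=1$ for all $m$.

Let $E\to M$ be a Hermitian $G$-bundle and $F$ the number operator on $E$-valued forms. For a $G$-equivariant operator $K$ on such forms with smooth kernel, put
\[
\Tr_g(K)=\int_G\int_M\psi(m)\tr\big(xK(x^{-1}m,m)\big)\,dm\,d\mu(x),\qquad \Str_g(K)=\Tr_g\big((-1)^FK\big),
\]
provided the integral converges absolutely. This is independent of $\psi$. We use the following trace property (Lemma 3.2 in \cite{HWW}). If $S$ is equivariant with a distributional kernel, and $\Tr_g(SK)$ and $\Tr_g(KS)$ both converge absolutely, then they are equal. Brackets denote supercommutators throughout.

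\begin{definition}[\cite{HS1}]\label{def:torsion}
Let $\nabla$ be an invariant flat connection on $E$, whose Laplacian $\Delta=[\nabla,\nabla^*]$ has no $L^2$-kernel. Put $\cT(t)=\Str_g(Fe^{-t\Delta})$. The \textbf{equivariant analytic torsion} is given by
\begin{equation}\label{eq:torsion}
-2\log T_g(\nabla)=\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^1t^{s-1}\cT(t)\,dt+\int_1^\infty\cT(t)\,\frac{dt}t.
\end{equation}
It is \textbf{well-defined} if the first term exists by meromorphic continuation and $\cT(t)=O(t^{-\alpha})$ as $t\to\infty$, for some $\alpha>0$. Replacing $\cT(t)$ by $e^{-\sigma t}\cT(t)$ defines $T_g(\nabla,\sigma)$.
\end{definition}

We apply this formula also when $\nabla$ does not preserve the Hermitian metric.

\begin{definition}\label{def:adm}
The element $g$ is \textbf{admissible} if there are $C,c\ge0$ such that, for all $m\in M$ and $r\ge0$, the set $\{hZ: d(hgh^{-1}m,m)\le r\}$ is compact and has volume at most $Ce^{cr}$. In that case we put
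\[
\nu_m(m')=\mu\{x: d(xm',m)\le1\},\qquad
a_g=\inf\Big\{a>0:\ \sup_m\big\|e^{-ad(m,\cdot)}\nu_m\big\|_{L^2(M)}<\infty\Big\}.
\]
\end{definition}

Admissibility does not depend on the invariant metric, since any two such metrics are bi-Lipschitz equivalent. The next result is proved in Subsection \ref{sub:large}.

\begin{proposition}\label{prop:adm}
For admissible $g$ we have $a_g\le c$. Moreover:
\begin{enumerate}
\item If $G/Z$ is compact, then $g$ is admissible and $a_g=0$.
\item If $G$ is discrete, then $g$ is admissible. If its conjugacy class grows subexponentially, in the sense that every $c>0$ is allowed above, then $a_g=0$.
\item If $g$ is a semisimple element of a connected real semisimple Lie group $G$ with finite centre, then $g$ is admissible and $a_g=0$.
\end{enumerate}
\end{proposition}

\subsection{Ruelle Dynamical $\zeta$-Function}

Let $\nabla^E$ be an invariant flat Hermitian connection, with Laplacian $\Delta_E$. Let $\varphi$ be an equivariant flow whose generator $u$ has no zeros. For $x\in G$ and $l\ne0$, let $\Gamma_l^x$ be the set of flow curves with $\gamma(l)=x\gamma(0)$, modulo time shifts. To such a curve we attach three objects:
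\begin{itemize}
\item the map $P_\gamma^x$ induced by $x^{-1}\varphi_l$ on $T_{\gamma(0)}M/\R u$;
\item the parallel transport from $\gamma(0)$ to $\gamma(-l)$ followed by $x$, denoted by $\rho_x(\gamma)$;
\item the integral $T_\gamma$ of $\psi$ over the image of $\gamma$, with respect to flow time.
\end{itemize}
The flow is \textbf{$g$-nondegenerate} if every $1-P^g_\gamma$ is invertible. If, in addition, only countably many $l$ occur, then the $\zeta$-function $R^g=R^g_{\varphi,\nabla^E}$ of \cite{HS2} is given by
\begin{equation}\label{eq:Ruelle}
\log R^g(\sigma)=\lim_{L\to\infty}\int_G\sum_{0<|l|\le L}\frac{e^{-|l|\sigma}}{|l|}\sum_{\gamma\in\Gamma^x_l}\sgn\det(1-P^x_\gamma)\tr\big(\rho_x(\gamma)\big)T_\gamma\,d\mu(x).
\end{equation}

\subsection{The Fried Conjecture}

Suppose that $\Delta_E$ has no $L^2$-kernel. Following \cite{HS2,HP}, we say that the \textbf{equivariant Fried conjecture holds} if
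\begin{enumerate}
\item \eqref{eq:Ruelle} converges when $\re\sigma$ is large;
\item $R^g$ continues meromorphically to a neighbourhood of $[0,\infty)$ and is regular at $0$; and
\item $T_g(\nabla^E)$ is well-defined and \eqref{eq:Fried} is true.
\end{enumerate}
As in \cite{HP}, we do not ask for a continuation to all of $\C$. We specify the half-line because $R^g$ can have branch points.

\subsection{Results}\label{sub:results}

Let $G$ act properly and cocompactly on an oriented Riemannian manifold $Y$, by orientation-preserving isometries. Let $E_1\to Y$ be a flat Hermitian $G$-bundle, with Laplacian $\Delta_{E_1}$. Let $T$ be a $G$-equivariant diffeomorphism of $Y$, with an equivariant lift to $E_1$ preserving the Hermitian metric and the connection. We also write $T$ for this lift, and for the push-forward on forms and on cohomology. Put
\[
M=(Y\times\R)/\big((y,r)\sim(Ty,r-1)\big),\qquad \varphi_s[y,r]=[y,r+s],\qquad\omega=dr.
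\]
The suspension of $E_1$ is a flat Hermitian $G$-bundle $E\to M$. Give $M$ any $G$-invariant metric.

\emph{We assume from now on that $g$ is admissible for $M$. Except in Theorem \ref{thm:isom}, we also assume that $\dim Y$ is even and that $T$ preserves the orientation.}

For $z\in\C$, let $d_z=\nabla^E+z\omega$ and $\Delta_z=[d_z,d_z^*]$. Let $b(z)$ be the bottom of the $L^2$-spectrum of $\Delta_z$, and set
\[
\Omega_g=\{z\in\C: b(z)>a_g^2\}.
\]
If $a_g=0$, this is the set where $\Delta_z$ is invertible. As in \cite{HP}, consider the equivariant Euler characteristics, or Lefschetz numbers,
\[
\chi_n=\Str_g\big(T^ne^{-t\Delta_{E_1}}\big),\qquad n\in\Z.
\]
By Lemma \ref{lem:chi} they are independent of $t$ and grow at most exponentially. So for large $\re z$ we can define
\[
\zeta_\pm(z)=\exp\sum_{n\ge1}\frac{\chi_{\pm n}}ne^{-nz}.
\]

\begin{theorem}\label{thm:main}
\mbox{}
\begin{enumerate}
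\item The set $\Omega_g$ is open and contains all $z$ with $|\re z|$ large. On $\Omega_g$ the torsion $T_g(\nabla^E+z\omega)$ is well-defined, and its logarithm is harmonic.
\item For large $\re z$,
\[
2\log T_g(\nabla^E+z\omega)=-\chi_0\re z+\log\zeta_+(z)+\log\zeta_-(\bar z).
\]
\item If $\varphi$ is $g$-nondegenerate, then \eqref{eq:Ruelle} converges for large $\re\sigma$, and $R^g=\zeta_+\zeta_-$. In particular, \eqref{eq:intro} holds for large real $\sigma$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Fried}
Let $\ell$ be a path in $\Omega_g$ from a large real number to $0$. Then $\zeta_+$ continues analytically along $\ell$, and $\zeta_-$ along the complex conjugate path. The resulting values satisfy
\[
\zeta_+(0)\zeta_-(0)=T_g(\nabla^E)^2.
\]
In particular, if $\varphi$ is $g$-nondegenerate and $[0,\infty)\subset\Omega_g$, then the equivariant Fried conjecture holds.
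\end{corollary}

For compact groups and connected Lie groups, invertibility of $\Delta_z$ can be deduced from ordinary cohomology.

\begin{theorem}\label{thm:cpt}
Let $G$ be compact, or a Lie group with finitely many components. Then $H^\bullet(Y,E_1)$ is finite-dimensional, and $\Delta_z$ is invertible unless $e^z$ is an eigenvalue of $T$ on this space.

Suppose further that $a_g=0$, that $\Delta_E$ is invertible, and that $\varphi$ is $g$-nondegenerate. Then $R^g$ continues to $0$ along paths just above and just below the positive real axis. Call the resulting values $R^\uparrow$ and $R^\downarrow$.
\begin{enumerate}
\item We have $R^\uparrow R^\downarrow=T_g(\nabla^E)^4$. If $T$ has no eigenvalue in $(1,\infty)$, then the equivariant Fried conjecture holds.
\item Let $G$ be compact, with $\vol G=\vol(G/Z)=1$. Let $c_\lambda$ be the supertrace of $g$ on the generalised $\lambda$-eigenspace of $T$ in $H^\bullet(Y,E_1)$, and put $\kappa=\sum_{\lambda\in(1,\infty)}c_\lambda$. Then
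\[
R^\uparrow=e^{-2\pi i\kappa}\,T_g(\nabla^E)^2,\qquad R^\downarrow=e^{2\pi i\kappa}\,T_g(\nabla^E)^2.
\]
The conjecture holds if and only if $\kappa\in\Z$ and $2c_\lambda\in\Z$ for all $\lambda\in(1,\infty)$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:cat}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on the torus $\mathbb T^2$. Its eigenvalues are $\lambda_0^{\pm1}$, where $\lambda_0=(3+\sqrt5)/2$. Let $G=\mathrm{SL}_2(\R)$ act on the first factor of $Y=\mathbb H^2\times\mathbb T^2$, and let $g$ be elliptic and non-central. Lift $T=1\times A$ to the trivial line bundle by the scalar $-1$. The flow is $g$-nondegenerate, and the eigenvalues on cohomology are $-1$ and $-\lambda_0^{\pm1}$. So the conjecture holds for every invariant metric on $M$, although $T$ preserves no metric and $G/Z$ is non-compact.
\end{example}

For isometries no spectral gap is needed.

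\begin{theorem}\label{thm:isom}
Let $T$ be an isometry, with $Y$ of any dimension, and give $M$ the metric induced by the product metric on $Y\times\R$. Suppose that $\varphi$ is $g$-nondegenerate and that $\Delta_E$ has no $L^2$-kernel.
\begin{enumerate}
\item The function $R^g$ converges on a half-plane, and \eqref{eq:HP} holds for large real $\sigma$.
\item Suppose that $g$ lies in a compact subgroup, or that $Z$ has finitely many orbits on the set of components of $Y$. Then
\[
\chi_{\mathrm{av}}=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\chi_n
\]
exists, and $(1-e^{-\sigma})^{2\chi_{\mathrm{av}}}R^g(\sigma)$ extends holomorphically and without zeros near $[0,\infty)$. The following are equivalent: $\chi_{\mathrm{av}}=0$; the torsion $T_g(\nabla^E)$ is well-defined; the equivariant Fried conjecture holds.
\item If $G/Z$ is compact, for instance if $g=e$, then the equivariant Fried conjecture holds.
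\end{enumerate}
\end{theorem}

\begin{remark}
Part (I) contains the main theorem of \cite{HP}, stated in Subsection 2.4 there. Its first set of hypotheses includes compactness of $G/Z$. Its second set provides a function $l_G$ whose sublevel sets in $G/Z$ are compact and grow at most exponentially. Taking the infimum over $\Z$ in the \v Svarc--Milnor inequality assumed there gives $d(xm,m)\ge a\,l_G(x)-a'$, with $a>0$, for $m$ in a given compact subset of $M$. So $g$ is admissible in both cases. In \cite{HP} the torsion is defined by continuing $T_g(\nabla^E,\sigma)$ to $\sigma=0$. When that is possible, \eqref{eq:Fried} follows at once from \eqref{eq:HP}.
\end{remark}

\begin{theorem}\label{thm:counter}
Each of the following occurs for some $g$-nondegenerate suspension flow, with $M$ oriented and odd-dimensional, $g$ admissible, and $\Delta_E$ without $L^2$-kernel.
\begin{enumerate}
\item $Y$ is connected, $T$ is an isometry, $G$ is discrete, $Z$ is finite, and $R^g$ has a pole at $0$.
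\item $G$ is compact, $\varphi$ is Anosov, the classical Fried conjecture holds, $R^g$ is meromorphic on $\C$, and $R^g(0)=-T_g(\nabla^E)^2$.
\item $Y$ is connected, $G=\Z$, $g=e$ and $R^e\equiv1$, while $T_e(\nabla^E)$ is well-defined and $T_e(\nabla^E)^2\ne1$.
\item $T$ is an isometry, $G$ is discrete, and the imaginary axis is a natural boundary for $R^g$.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{thm:isom}(III) extends neither to general $g$ nor to general $T$, and the hypothesis of Theorem \ref{thm:isom}(II) cannot be dropped.

\section{Heat Kernels and Euler Characteristics}\label{sec:heat}

By cocompactness, $M$ is complete, all invariant geometric data are uniformly bounded, and volumes of balls grow at most exponentially. Let $\cA$ be the Fr\'echet algebra of equivariant operators whose kernels are smooth and, with all covariant derivatives, are $O(e^{-ad(m,m')})$ for every $a>0$. Admissibility gives
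\begin{equation}\label{eq:orbit}
\sup_m\int_Ge^{-ad(xm,m)}\,d\mu(x)<\infty\qquad(a>c).
\end{equation}
So $\Str_g$ is continuous on $\cA$. The trace property applies whenever both products lie in $\cA$.

\subsection{Small Time}

Let $P_v$ be a smooth family of invariant generalised Laplacians, with $v$ in a compact set of parameters. The metric may depend on $v$. Fix $\varepsilon<1/8$ below the injectivity radius, and a smooth function $\eta$ equal to $1$ near $0$ and supported in $[0,\varepsilon)$. Writing $d=d(m,m')$, the usual parametrix is
\begin{equation}\label{eq:param}
\eta(d)(4\pi t)^{-\dim M/2}e^{-d^2/4t}\sum_{j=0}^Jt^j\Phi_j(m,m').
\end{equation}
The sections $\Phi_j$ are invariant, and are determined by $P_v$ near the short geodesic from $m'$ to $m$.

\begin{lemma}\label{lem:param}
Given $N$, $a$ and $t_0$, the following holds for large $J$. The difference between $e^{-tP_v}(m,m')$ and \eqref{eq:param}, with its derivatives of order at most $N$ in $(v,m,m')$, is $O(t^Ne^{-ad(m,m')})$ for $0<t\le t_0$. In particular, $e^{-tP_v}$ and its $v$-derivatives lie in $\cA$. The same estimates hold on $Y$ and on $Y\times\R$.
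\end{lemma}

\begin{proof}
Use the Volterra series of Sections 2.4--2.7 in \cite{BGV}. Each spatial integration in it is over a ball of radius $\varepsilon$, and the local data are uniformly bounded. The estimates for compact manifolds therefore hold uniformly. For $k\ge1$, the $k$th term and the required derivatives are $O(t^NC^k/k!)$, and they are supported where $d\le(k+1)\varepsilon$. The series of these bounds still converges after multiplication by $e^{a(k+1)\varepsilon}$.
\end{proof}

We will unfold orbital integrals as follows. Given a compact $\mathcal X\subset G/Z$, choose $0\le f\in C_c(G)$ with $\int_Zf(hz')\,dz'=1$ for $hZ\in\mathcal X$. Then $\psi_f(m)=\int_Gf(h)\psi(hm)\,dh$ is smooth and compactly supported. Suppose that $k(hxh^{-1},hm)=k(x,m)$, and that $\psi(m)k(hgh^{-1},m)=0$ for $hZ\notin\mathcal X$. Substituting $hm$ for $m$ gives
\begin{equation}\label{eq:unfold}
\int_G\int_M\psi(m)k(x,m)\,dm\,d\mu(x)=\int_M\psi_f(m)k(g,m)\,dm.
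\end{equation}

\begin{lemma}\label{lem:half}
Let $M$ be oriented and odd-dimensional, and let $Q_v$ be a smooth family of invariant differential operators. As $t\to0$, the function $\Str_g(Q_ve^{-tP_v})$ has an asymptotic expansion in powers $t^p$ with $p\in\Z+\frac12$. The expansion is uniform in $v$ and can be differentiated in $v$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:param} and \eqref{eq:orbit}, we may replace the heat kernel by \eqref{eq:param}. Only a compact subset of $G/Z$ then contributes, by admissibility. By \eqref{eq:unfold} we are left with terms
\[
t^{j-\dim M/2}\int_Me^{-d(g^{-1}m,m)^2/4t}\,\Psi(m)\,dm,\qquad j\in\Z,\quad\Psi\in C_c^\infty(M).
\]
The phase vanishes exactly on $M^g$ and is nondegenerate in the normal directions. Every component of $M^g$ has even codimension, because $g$ preserves the orientation. Laplace's method therefore expands the integral in integer powers of $t$, smoothly in $v$.
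\end{proof}

If a function of $t$ has an expansion at $0$ consisting of a constant and powers $t^p$ with $p\in\Z+\frac12$, we write $\LIM$ for the constant.

\subsection{Large Time}\label{sub:large}

We use Davies' method of exponential weights \cite{Davies}. Put
\[
\|K\|_a=\sup_\rho\|e^{a\rho}Ke^{-a\rho}\|_{L^2\to L^2},\qquad
|K|_g=\int_G\int_M\psi(m)\|K(x^{-1}m,m)\|\,dm\,d\mu(x),
\]
where $\rho$ runs over the bounded real $1$-Lipschitz functions. The norm $\|\cdot\|_a$ is submultiplicative.

\begin{lemma}\label{lem:weight}
We have $\|e^{-t\Delta_z}\|_a\le e^{(a^2-b(z))t}$. If $a>a_g$, $K$ is equivariant, and $A_1,A_2$ lie in a bounded subset of $\cA$, then $|A_1KA_2|_g\le C\|K\|_a$.
\end{lemma}

\begin{proof}
Put $D_z=d_z+d_z^*$ and $w=e^{a\rho}e^{-t\Delta_z}w_0$. The first claim follows from
\[
\tfrac12\partial_t\|w\|^2=-\re\langle D_ze^{-a\rho}w,D_ze^{a\rho}w\rangle\le-\|D_zw\|^2+a^2\|w\|^2.
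\]
For the second, let $k$ be the kernel of $A_1KA_2$, so that $k(\cdot,m)=A_1K\big(A_2(\cdot,m)\big)$. The Sobolev inequality on unit balls and the Cauchy--Schwarz inequality give
\begin{align*}
\int_G\|k(x^{-1}m,m)\|\,d\mu(x)&\le C\sum_{j\le\dim M+1}\int_M\nu_m(m')\|\nabla^jk(m',m)\|\,dm'\\
&\le C\|e^{-ad(m,\cdot)}\nu_m\|_{L^2}\sum_{j\le\dim M+1}\|\nabla^jA_1\|_a\|K\|_a\|e^{ad(m,\cdot)}A_2(\cdot,m)\|_{L^2}.
\end{align*}
Here we used $\rho=\min(d(m,\cdot),L)$ and let $L\to\infty$. The norms $\|\nabla^jA_1\|_a$ are finite by Schur's test, and the two $L^2$-norms are bounded in $m$.
\end{proof}

Write $\omega$ also for exterior multiplication, and $\omega^*$ for its adjoint. For $z=\sigma+i\theta$ we have $D_z=D_{i\theta}+\sigma(\omega+\omega^*)$. As $\omega+\omega^*$ anticommutes with Clifford multiplication,
\begin{equation}\label{eq:Witten}
\Delta_z=\Delta_{i\theta}+\sigma B+\sigma^2|\omega|^2,
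\end{equation}
where $B$ is an invariant bundle endomorphism independent of $z$. Since $\omega$ has no zeros, $b(z)\to\infty$ as $|\sigma|\to\infty$, uniformly in $\theta$. Also $\sqrt{b(z)}$ is Lipschitz, because $\|D_z-D_{z'}\|\le C|z-z'|$. Together with finiteness of $a_g$, proved next, this gives the claims about the set $\Omega_g$ in Theorem \ref{thm:main}(I).

\begin{proof}[Proof of Proposition \ref{prop:adm}]
If $d(m,m')\le r$ and $d(xm',m)\le1$, then $d(xm,m)\le r+1$. Hence both the supremum and the integral of $\nu_m$ over the ball $B(m,r)$ are $O(e^{cr})$. So $\int_{B(m,r)}\nu_m^2=O(e^{2cr})$, and $a_g\le c$. Part (I) follows.

For discrete $G$, the balls $B(xm,1)$ cover any point a uniformly bounded number of times. So the number of $x$ with $d(xm,m)\le r$ is at most $C\vol B(m,r+1)$. This gives (II).

For (III), let $K_0$ be a maximal compact subgroup and $|x|$ a left-invariant Riemannian distance to $e$. For $m$ in a compact set, $1+|x|$ is comparable to $1+d(xm,m)$. Harish-Chandra's function $\Xi$ is continuous and invariant under inversion. It satisfies $\Xi(x)\ge C^{-1}e^{-C|x|}$ and $\int_{K_0}\Xi(xky)\,dk=\Xi(x)\Xi(y)$. For large $N$,
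\[
\int_G\frac{\Xi(x)^2}{(1+|x|)^N}\,dx<\infty,\qquad\int_G\frac{\Xi(x)}{(1+|x|)^N}\,d\mu(x)<\infty;
\]
see \cite{HC}, in particular Theorem 6. Semisimple conjugacy classes are closed, so the second estimate shows that $g$ is admissible.

Let $U\subset G$ be compact and $K_0$-bi-invariant. Conjugation invariance gives $\mu(Uyk)=\mu(Uy)$ for $k\in K_0$. Using $1_U\le C\Xi$, we find
\[
\mu(Uy)=\int_G\int_{K_0}1_U(xk^{-1}y^{-1})\,dk\,d\mu(x)\le C\,\Xi(y)\int_{|x|\le|y|+C}\Xi(x)\,d\mu(x)\le C'\,\Xi(y)(1+|y|)^N.
\]
For large $U$ we have $\nu_m(y^{-1}m')\le\mu(Uy)$ for all $m,m'\in\supp\psi$. Since $\int_M\phi=\int_G\int_M\psi(m')\phi(y^{-1}m')\,dm'\,dy$ for $\phi\ge0$, the first estimate on $\Xi$ gives $a_g=0$.
\end{proof}

\subsection{A Fixed Point Theorem}

The two results below extend results of Section 3 in \cite{HP} from isometries to diffeomorphisms. They do not use the dimension or orientation of $Y$.

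\begin{lemma}\label{lem:chi}
The integral defining $\chi_n$ converges absolutely and is independent of $t$. For fixed $t$, the corresponding integral of absolute values is at most $Ce^{C|n|}$.
\end{lemma}

\begin{proof}
For $m=[y,0]$ we have $\varphi_{-n}x^{-1}m=[T^{-n}x^{-1}y,0]$. Hence
\begin{equation}\label{eq:dist}
d_M(x^{-1}m,m)\le C|n|+C\,d_Y(T^{-n}x^{-1}y,y).
\end{equation}
Also $\|DT^n\|\le e^{C|n|}$. The bound now follows from Lemma \ref{lem:param} and \eqref{eq:orbit}, which give absolute convergence for derivatives of the heat kernel as well. Since $T$ commutes with $\nabla^{E_1}$, the $t$-derivative of $\chi_n$ is $-\Str_g[\nabla^{E_1},T^n(\nabla^{E_1})^*e^{-t\Delta_{E_1}}]=0$.
\end{proof}

For a fixed point $y$ of $x^{-1}T^n$, put
\[
\epsilon_n(x,y)=\sgn\det\big(1-D_y(x^{-1}T^n)\big)\tr\big(xT^{-n}|_{(E_1)_y}\big).
\]

\begin{proposition}\label{prop:fixed}
Suppose that all fixed points of $g^{-1}T^n$ are nondegenerate, and let $\psi^Y$ be any cutoff function on $Y$. Then
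\begin{equation}\label{eq:fixed}
\chi_{-n}=\int_G\sum_{y\in Y^{x^{-1}T^n}}\psi^Y(y)\epsilon_n(x,y)\,d\mu(x)=\sum_{y\in Y^{g^{-1}T^n}}\psi^Y_f(y)\epsilon_n(g,y).
\end{equation}
The integral converges absolutely and the last sum is finite. The function $f$ may be chosen as in \eqref{eq:unfold} for any compact $\mathcal X$ containing all $hZ$ such that $hY^{g^{-1}T^n}$ meets $\supp\psi^Y$.
\end{proposition}

\begin{proof}
Such an $\mathcal X$ exists by \eqref{eq:dist} and admissibility. The second equality is \eqref{eq:unfold} with counting measure. The fixed point set is closed and discrete, so the last sum is finite. Applying the same equality to $|\epsilon_n|$ proves absolute convergence.

To compute $\chi_{-n}$, let $t\to0$. By Lemma \ref{lem:param} and \eqref{eq:dist}, we may replace the heat kernel by the parametrix and unfold, after enlarging $\mathcal X$. We get an integral over $Y$ against the compactly supported function $\psi^Y_f$. By Laplace's method, a fixed point $y$ of $g^{-1}T^n$, with derivative $L_y$, contributes
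\[
\psi_f^Y(y)\,\frac{\sum_p(-1)^p\tr(\Lambda^pL_y^*)\,\tr(gT^{-n}|_{(E_1)_y})}{|\det(1-L_y)|}=\psi^Y_f(y)\epsilon_n(g,y).\qedhere
\]
\end{proof}

\section{A Deformation Formula}\label{sec:deform}

In this section we prove parts (I) and (II) of Theorem \ref{thm:main}. Nondegeneracy is not assumed. We write $z=\sigma+i\theta$ and
\[
\delta=d_z^*,\qquad H_t=e^{-t\Delta_z},\qquad\cT_z(t)=\Str_g(FH_t),\qquad\tau(z)=2\log T_g(\nabla^E+z\omega).
\]

\subsection{Variation of Torsion}

Let $\iota$ be contraction with the generator $u$ of $\varphi$. Define
\[
U_s=e^{-sz}\varphi_{-s}^*,\qquad J_t=\int_0^tH_{t-t'}\,\omega^*H_{t'}\,dt'=-\partial_v\big|_{v=0}e^{-t(\Delta_z+v\omega^*)},
\]
where $\varphi^*_{-s}$ acts on $E$ by parallel transport. Then $J_t\in\cA$, and composition with $U_s$ preserves $\cA$. The operators $d_z$ and $U_s$ are holomorphic in $z$, while $\delta$ is antiholomorphic. Cartan's and Duhamel's formulas give
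\begin{equation}\label{eq:homot}
\partial_sU_s=-[d_z,\iota U_s],\qquad\partial_tH_t=-[d_z,\delta H_t],\qquad\partial_{\bar z}H_t=-[d_z,J_t].
\end{equation}
To these three homotopies we attach the functions
\[
\alpha(s,t)=\Str_g(\omega\iota U_sH_t),\qquad\beta(s,t)=\Str_g(\omega U_s\delta H_t),\qquad\xi(s,t)=\Str_g(\omega U_sJ_t).
\]

\begin{lemma}\label{lem:closed}
For all $z\in\C$, $s\in\R$ and $t>0$,
\[
\partial_t\alpha=\partial_s\beta,\qquad\partial_{\bar z}\alpha=\partial_s\xi,\qquad\partial_{\bar z}\beta(0,t)=\partial_t\xi(0,t),\qquad\partial_z\cT_z(t)=-t\beta(0,t).
\]
\end{lemma}

\begin{proof}
Let $S$ be $\iota U_s$ or $\delta$, and let $K\in\cA$ be odd. We have $[d_z,\omega]=0$ and $\Str_g[d_z,\omega SK]=0$. Therefore
\[
\Str_g\big(\omega[d_z,S]K\big)=\Str_g\big(\omega S[d_z,K]\big).
\]
By \eqref{eq:homot}, the choices $(S,K)=(\iota U_s,\delta H_t)$ and $(\iota U_s,J_t)$ give the first two identities. The choice $(\delta,J_t)$ gives
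\[
\partial_{\bar z}\beta(0,t)=\Str_g\big(\omega(\omega^*H_t-\Delta_zJ_t)\big)=\Str_g(\omega\,\partial_tJ_t).
\]
Finally, $\partial_z\cT_z(t)=-t\Str_g(F[\delta,\omega]H_t)$. Since $[\delta,F]=\delta$ and $\Str_g[\delta,F\omega H_t]=0$, this equals $t\Str_g(\delta\omega H_t)=-t\beta(0,t)$.
\end{proof}

\begin{proposition}\label{prop:harm}
On $\Omega_g$, the function $\tau$ is well-defined and harmonic, and
\begin{equation}\label{eq:dtau}
\tau(z)=-\LIM\int_t^\infty\cT_z(t')\frac{dt'}{t'},\qquad\partial_z\tau=\LIM\int_t^\infty\beta(0,t')\,dt'.
\end{equation}
\end{proposition}

\begin{proof}
Near a point of $\Omega_g$, choose $a$ with $a_g<a<\sqrt{b(z)}$. For $t\ge2$ write
\[
H_t=H_1H_{t-2}H_1,\qquad J_t=J_1H_{t-2}H_1+H_1J_{t-2}H_1+H_1H_{t-2}J_1.
\]
By Lemma \ref{lem:weight}, the functions $\cT_z(t)$, $\beta(0,t)$ and $\xi(0,t)$ decay exponentially as $t\to\infty$, locally uniformly in $z$. With Lemma \ref{lem:half}, this shows that $\tau$ is well-defined. The first formula holds because $t^p$ contributes $1/p$ both to the first term of \eqref{eq:torsion} and to $\LIM\int_t^1(t')^{p-1}dt'$.

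Let $\tau_L$ be given by the first formula with upper limit $L$. It is smooth in $z$, and Lemma \ref{lem:closed} gives
\[
\partial_z\tau_L=\LIM\int_t^L\beta(0,t')\,dt',\qquad\partial_{\bar z}\partial_z\tau_L=\xi(0,L)-\LIM\xi(0,t).
\]
The last $\LIM$ vanishes, by Lemma \ref{lem:half} for the family $\Delta_z+v\omega^*$. Now let $L\to\infty$. All limits are locally uniform, so Weyl's lemma finishes the proof.
\end{proof}

This completes the proof of Theorem \ref{thm:main}(I).

\begin{lemma}\label{lem:sym}
We have $\cT_{z+2\pi i}=\cT_z=\cT_{-\bar z}$. Any two invariant metrics on $M$ give the same $\tau(z)$ when $|\sigma|$ is large.
\end{lemma}

\begin{proof}
Multiplication by the invariant function $e^{2\pi ir}$ intertwines $\Delta_{z+2\pi i}$ and $\Delta_z$. The Hodge star intertwines $\Delta_z$ in degree $p$ with $\Delta_{-\bar z}$ in degree $\dim M-p$. As $\dim M$ is odd,
\[
\cT_{-\bar z}(t)=\cT_z(t)-\dim M\cdot\Str_g(H_t).
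\]
The last supertrace is constant in $t$ by \eqref{eq:homot}, hence zero by Lemma \ref{lem:half}.

The second claim follows from the argument of Ray and Singer. Join the metrics by a segment with parameter $v$. Then $\partial_v\delta=[\delta,V]$ for an invariant bundle endomorphism $V$ of degree zero. Using $[d_z,F]=-d_z$ and the trace property, we get
\[
\partial_v\cT_z(t)=-t\Str_g\big(d_z[\delta,V]H_t\big)=t\,\partial_t\Str_g(VH_t).
\]
The numbers $a_g$ are bounded along the segment by Proposition \ref{prop:adm}. So for large $|\sigma|$, the function $\Str_g(VH_t)$ decays exponentially in $t$, uniformly in $v$. Its $\LIM$ is zero by Lemma \ref{lem:half}. Now integrate in $v$ and use \eqref{eq:dtau}.
\end{proof}

\subsection{Localisation at Integer Times}

By Lemma \ref{lem:sym} we may choose the metric. For the rest of this section it has the form $dr^2+h_r$, where $h_r$ is the given metric on $Y$ for $|r|\le1/4$. Such a metric is obtained by interpolating between that metric and its pullback by $T$. Note that $|\omega|=|u|=1$.

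Let $V$ be an invariant bundle endomorphism. Since $d(\varphi_{-s}x^{-1}m,m)\ge d(x^{-1}m,m)-|s|$, the bound \eqref{eq:orbit} gives, for a fixed $a>c$,
\begin{equation}\label{eq:Us}
|\Str_g(VU_sK)|\le Ce^{-s\sigma+C|s|}\sup_{m,m'}e^{ad(m,m')}\|K(m,m')\|,
\end{equation}
with $C$ independent of $z$. The group $G$ preserves the fibres of $M\to\R/\Z$. So for $s\in\Z+\frac12$ we have $d(\varphi_{-s}x^{-1}m,m)\ge1/2$, and the parametrix does not contribute. Lemma \ref{lem:param} then gives
\begin{equation}\label{eq:gap}
|\Str_g(VU_sK_t)|\le C_Nt^Ne^{-s\sigma+C|s|}\qquad\big(s\in\Z+\tfrac12,\ t\le1\big)
\end{equation}
for $K_t\in\{H_t,\delta H_t,J_t\}$ and all $N$. The constant $C_N$ is locally uniform in $z$.

\begin{lemma}\label{lem:In}
Put $I_n(t)=\int_{n-1/2}^{n+1/2}\alpha(s,t)\,ds$. Then $|I_n(t)|\le C_ze^{-n\sigma+C|n|}$ for $t\le1$, and
\[
\lim_{t\to0}I_n(t)=-e^{-nz}\chi_n.
\]
\end{lemma}

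\begin{proof}
By Lemma \ref{lem:closed}, $\partial_tI_n=\beta(n+\frac12,t)-\beta(n-\frac12,t)$. The bound follows from \eqref{eq:gap}, together with \eqref{eq:Us} at $t=1$.

Choose $\phi\in C^\infty(\R/\Z)$ with integral $1$ and support in $|r|<1/8$. Then $\omega-\phi\omega=d\phi_1$ for an invariant function $\phi_1$. Let $S=\int_{n-1/2}^{n+1/2}\iota U_s\,ds$, so that $[d_z,S]=U_{n-1/2}-U_{n+1/2}$. From $\Str_g[d_z,\phi_1SH_t]=0$ and \eqref{eq:gap} we obtain
\[
I_n(t)=\Str_g(\phi\,\omega SH_t)+o(1).
\]
On the right, the parametrix is only evaluated in the product region $|r|<1/4$. By Lemma \ref{lem:param} and \eqref{eq:dist}, we may replace $H_t$ by the heat kernel of $Y\times\R$, with an error $o(1)$. At the pair $((y',r-v),(y,r))$ this kernel is
\[
e^{-t\Delta_{E_1}}(y',y)\otimes(4\pi t)^{-1/2}e^{-v^2/4t-t\sigma^2+i\theta v}.
\]
For $s=n+v$ we have $\varphi_{-s}[y,r]=[T^{-n}y,r-v]$. The operator $\omega\iota$ projects onto the forms containing $dr$, which produces a minus sign in the supertrace. For each $r$, the function $\psi[\cdot,r]$ is a cutoff function on $Y$. Hence
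\[
I_n(t)=-e^{-nz}\chi_n\int_{-1/2}^{1/2}(4\pi t)^{-1/2}e^{-(v+2t\sigma)^2/4t}\,dv+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:k}
The numbers $k_+=\LIM\int_0^{1/2}\alpha(s,t)\,ds$ and $k_-=\LIM\int_{-1/2}^0\alpha(s,t)\,ds$ exist and are independent of $z\in\C$. Their sum is $-\chi_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:In} for $n=0$, it is enough to treat $k_+$. Put $W(z,t)=\int_0^{1/2}\alpha(s,t)\,ds$. Lemma \ref{lem:closed} and \eqref{eq:gap} give
\[
\partial_tW=-\beta(0,t)+O(t^\infty),\qquad\partial_{\bar z}W=-\xi(0,t)+O(t^\infty),
\]
locally uniformly in $z$. By Lemma \ref{lem:half}, both right hand sides expand in powers $t^p$ with $p\in\Z+\frac12$. The first equality shows that $k_+$ exists and is continuous in $z$. Pairing the second with test functions shows that $k_+$ is entire.

It remains to show that $k_+$ is independent of $\theta$. Only the parametrix contributes to $k_+$, and only for $s<\varepsilon$. Locally $\Delta_z=e^{-i\theta r}\Delta_\sigma e^{i\theta r}$. So the parametrix at $(\varphi_{-s}x^{-1}m,m)$ depends on $\theta$ through the factor $e^{i\theta s}$. This cancels the factor $e^{-i\theta s}$ in $U_s$.
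\end{proof}

\begin{proposition}\label{prop:const}
There is a constant $C_0$ such that, for large $\sigma$,
\[
\tau(z)=C_0-\chi_0\sigma+\log\zeta_+(z)+\log\zeta_-(\bar z).
\]
\end{proposition}

\begin{proof}
Fix $a>a_g$ and $t_0>0$. We have $\|U_s\|_a\le e^{-s\sigma+C|s|}$. Move a factor $H_{t_0/2}$ to the front of $\alpha$ and $\beta$ by the trace property, and apply Lemma \ref{lem:weight} with $K=U_sH_{t-t_0}$. This gives
\[
|\alpha(s,t)|+|\beta(s,t)|\le C_{z,t_0}\,e^{-s\sigma+C|s|}e^{(a^2-b(z))t}\qquad(t\ge t_0).
\]
The form $\alpha\,ds+\beta\,dt$ is closed by Lemma \ref{lem:closed}. Apply Stokes' theorem on the quadrant $s\ge0$, $t\ge t_0$ if $\sigma\gg0$, and on $s\le0$, $t\ge t_0$ if $\sigma\ll0$. We get
\[
\int_{t_0}^\infty\beta(0,t)\,dt=\begin{cases}\phantom{-}\int_0^\infty\alpha(s,t_0)\,ds&\text{if }\sigma\gg0,\\[2pt]-\int_{-\infty}^0\alpha(s,t_0)\,ds&\text{if }\sigma\ll0.\end{cases}
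\]
The thresholds do not depend on $\theta$ or $t_0$. Take $\LIM$ as $t_0\to0$. By \eqref{eq:dtau}, Lemmas \ref{lem:In} and \ref{lem:k}, and dominated convergence,
\[
\partial_z\tau=k_+-\sum_{n\ge1}\chi_ne^{-nz}\quad(\sigma\gg0),\qquad
\partial_z\tau=-k_-+\sum_{n\ge1}\chi_{-n}e^{nz}\quad(\sigma\ll0).
\]
Since $\tau(z)=\tau(-\bar z)$, the second formula gives $\partial_{\bar z}\tau=k_--\sum_{n\ge1}\chi_{-n}e^{-n\bar z}$ for $\sigma\gg0$. On that half-plane, therefore,
\[
\tau(z)=C_0+k_+z+k_-\bar z+\log\zeta_+(z)+\log\zeta_-(\bar z).
\]
Periodicity in $\theta$ forces $k_+=k_-$, so both equal $-\chi_0/2$.
\end{proof}

\subsection{The Constant Term}

\begin{proposition}\label{prop:odd}
As $\sigma\to+\infty$ through real values, $\tau(\sigma)$ is a finite linear combination of odd powers of $\sigma$, plus $o(1)$.
\end{proposition}

\begin{proof}
Since $|\omega|=1$, equation \eqref{eq:Witten} reads $\Delta_\sigma=\Delta_E+\sigma B+\sigma^2$. Let $p_t$ be the scalar heat kernel of $M$. The Weitzenb\"ock term of $\Delta_E$ is bounded, so semigroup domination \cite{DL} gives $\|e^{-t\Delta_E}(m,m')\|\le e^{Ct}p_t(m,m')$. Lemmas \ref{lem:param} and \ref{lem:weight}, for the trivial line bundle, give $|p_t|_g\le Ct^{-N}e^{Ct}$ for some $N$ and all $t>0$. Expand $e^{-t(\Delta_E+\sigma B)}$ in its Dyson series and use the semigroup property of $p_t$. This yields
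\[
\cT_\sigma(t)=e^{-t\sigma^2}\sum_{j\ge0}\sigma^j\vartheta_j(t),\qquad|\vartheta_j(t)|\le Ct^{-N}e^{Ct}\frac{(t\|B\|)^j}{j!}.
\]
By Lemma \ref{lem:sym}, $\vartheta_j=0$ for odd $j$.

Fix an integer $L>2N$ and insert the series into \eqref{eq:dtau}. For large $\sigma$, the terms with $j\ge L$ contribute at most
\[
C\sigma^L\int_0^\infty t^{L-N-1}e^{-t\sigma^2/2}\,dt=O(\sigma^{2N-L}).
\]
For $j<L$, Lemma \ref{lem:half} for the family $\Delta_E+vB$ shows that $\vartheta_j(t)$ is a finite combination of powers $t^p$ with $p\in\Z+\frac12$, plus a remainder. The remainder is $O(t^Le^{Ct})$ on $(0,\infty)$, so it contributes $O(\sigma^{j-2L})$. Each power contributes a multiple of
\[
\sigma^j\LIM\int_t^\infty e^{-t'\sigma^2}(t')^{p-1}dt'=\Gamma(p)\,\sigma^{j-2p}.
\]
Here $j$ is even and $2p$ is odd.
\end{proof}

By Proposition \ref{prop:const}, $\tau(\sigma)=C_0-\chi_0\sigma+o(1)$. So Proposition \ref{prop:odd} gives $C_0=0$, which proves Theorem \ref{thm:main}(II).

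\section{The Ruelle $\zeta$-Function for Suspension Flow}\label{sec:Ruelle}

In \cite{HP} the flow curves are treated one at a time, which brings in their primitive periods. We integrate over their union instead. The curves then need not be periodic, and no compatibility of cutoff functions is required.

\begin{proposition}\label{prop:Ruelle}
Suppose that $\varphi$ is $g$-nondegenerate, with $Y$ of any dimension. Then \eqref{eq:Ruelle} converges for large $\re\sigma$, and
\begin{equation}\label{eq:Rchi}
\log R^g(\sigma)=\sum_{n\ne0}\frac{\chi_n}{|n|}e^{-|n|\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
Projecting to $\R/\Z$ shows that only integer lengths $l=n$ occur. The curves in $\Gamma_n^x$ partition the fixed point set of $x^{-1}\varphi_n$. This set is parametrised bijectively by the points $[y,r]$ with $y\in Y^{x^{-1}T^n}$ and $0\le r<1$. For the curve through $[y,r]$, the map $P^x_\gamma$ is conjugate to $D_y(x^{-1}T^n)$, and $\rho_x(\gamma)$ is conjugate to $xT^{-n}|_{(E_1)_y}$. Therefore
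\[
\sum_{\gamma\in\Gamma^x_n}\sgn\det(1-P^x_\gamma)\tr\big(\rho_x(\gamma)\big)T_\gamma=\sum_{y\in Y^{x^{-1}T^n}}\epsilon_n(x,y)\int_0^1\psi[y,r]\,dr.
\]
The function $\psi^Y(y)=\int_0^1\psi[y,r]\,dr$ is a cutoff function on $Y$. By Proposition \ref{prop:fixed}, the $\mu$-integral of the right hand side is $\chi_{-n}$. The limit in \eqref{eq:Ruelle} exists by Lemma \ref{lem:chi}.
\end{proof}

This proves Theorem \ref{thm:main}(III). No bound on the number of flow curves was needed.

\section{The Equivariant Fried Conjecture for Suspension Flow}\label{sec:Fried}

\subsection{The Value at Zero}

\begin{proof}[Proof of Corollary \ref{cor:Fried}]
Since $\tau$ is harmonic, $\partial_z\tau+\chi_0/2$ is holomorphic on $\Omega_g$. Likewise $w\mapsto(\partial_{\bar z}\tau)(\bar w)+\chi_0/2$ is holomorphic on the complex conjugate of $\Omega_g$. By Theorem \ref{thm:main}(II), these functions extend $(\log\zeta_+)'$ and $(\log\zeta_-)'$. Integrating them gives the continuations. The identity in Theorem \ref{thm:main}(II) persists along $\ell$, and we evaluate it at $z=0$. If $[0,\infty)\subset\Omega_g$, both factors of $R^g=\zeta_+\zeta_-$ extend holomorphically near this half-line, and we can take $\ell$ to be real.
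\end{proof}

\subsection{Compact Groups and Lie Groups}

\begin{proof}[Proof of Theorem \ref{thm:cpt}]
Let $K_0<G$ be maximal compact. By Abels' theorem \cite{Abels}, $M$ and $Y$ are $G$-equivariant fibre bundles over the contractible manifold $G/K_0$. (For compact $G$ the base is a point.) The fibres are compact by cocompactness, so $H^\bullet(Y,E_1)$ is finite-dimensional. The flat bundle $(E,d_z)$ is the suspension of $E_1$ by $e^{-z}T$. By the Wang sequence, its cohomology vanishes exactly when $e^z$ is not an eigenvalue of $T$.

Assume this is the case. Then $d_z$ is also acyclic on the fibres of $M\to G/K_0$. An invariant horizontal distribution splits $d_z=d'+d''$, where $d'$ is the fibrewise differential and $d''$ raises the horizontal degree \cite{BL}. Fibrewise Hodge theory gives an invariant family $Q$ of pseudodifferential operators of order $-1$ with $[d',Q]=1$. The operator $S=[d'',Q]$ is linear over functions on the base, and is again such a family. So $Q$ and $S$ are bounded on $L^2$. Moreover $S$ is nilpotent, and $1+S=[d_z,Q]$ commutes with $d_z$. Thus $Q'=Q(1+S)^{-1}$ is bounded, and $[d_z,Q']=1$ on compactly supported forms. For such a form $w$,
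\[
\|w\|^2=\langle Q'w,d_z^*w\rangle+\langle Q'd_zw,w\rangle\le\|Q'\|\,\|w\|\big(\|d_z^*w\|+\|d_zw\|\big).
\]
Hence $\Delta_z$ is invertible.

Under the further assumptions, $\Omega_g$ has discrete complement and contains $0$. Apply Corollary \ref{cor:Fried} to a path just above the real axis and to its conjugate, and multiply the results. This gives $R^\uparrow R^\downarrow=T_g(\nabla^E)^4$. If there is no eigenvalue in $(1,\infty)$, then $[0,\infty)\subset\Omega_g$. This proves (I).

Now let $G$ be compact. Letting $t\to\infty$ in the definition of $\chi_n$ gives the supertrace of $gT^n$ on cohomology. As $g$ commutes with the nilpotent part of $T$, this is $\sum_\lambda c_\lambda\lambda^n$. The sesquilinear Poincar\'e pairing on $H^\bullet(Y,E_1)$ is invariant under $T$ and $g$, and pairs degrees of equal parity. The eigenvalues of $g$ have modulus one. It follows that $c_\lambda=c_{1/\bar\lambda}$, so that $\chi_{-n}=\sum_\lambda c_\lambda\bar\lambda^n$. Theorem \ref{thm:main}(II) now gives
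\begin{equation}\label{eq:cpt}
\tau(z)=-\chi_0\re z-2\sum_\lambda c_\lambda\log|1-\lambda e^{-z}|
\end{equation}
for large $\re z$. By real analyticity this holds on the connected set $\Omega_g$. Nondegeneracy was not used for \eqref{eq:cpt}. On the other hand,
\begin{equation}\label{eq:Rcpt}
\log R^g(\sigma)=-\sum_\lambda c_\lambda\big(\log(1-\lambda e^{-\sigma})+\log(1-\bar\lambda e^{-\sigma})\big).
\end{equation}
The value $\lambda=1$ does not occur, since $\Delta_E$ is invertible. For $\lambda\notin[1,\infty)$, the two logarithms remain conjugate along $[0,\infty)$. For $\lambda>1$, the corresponding factor of $R^g$ is $(1-\lambda e^{-\sigma})^{-2c_\lambda}$. Each of its two logarithms arrives at $\log|1-\lambda|+\pi i$ along the upper path, and at $\log|1-\lambda|-\pi i$ along the lower one. Comparing with \eqref{eq:cpt} at $z=0$ gives the formulas in (II). Finally, $R^g$ is meromorphic at $\log\lambda$ exactly when $2c_\lambda\in\Z$.
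\end{proof}

\subsection{Isometries}

\begin{lemma}\label{lem:structure}
In the situation of Theorem \ref{thm:isom}(II), there are finitely many $\lambda$ of modulus one, and $b_\lambda\in\C$, such that $\chi_n=\sum_\lambda b_\lambda\lambda^n$ for all but finitely many $n\in\Z$.
\end{lemma}

\begin{proof}
Let $Y'$ be the set of points with relatively compact $T$-orbit. It is invariant under $G$ and $T$. It is a union of components, because $T$ is an isometry and closed balls are compact. Recall that the isometry group of a component is a Lie group acting properly.

Let $Y_0$ be a component outside $Y'$. Suppose that $g^{-1}T^n$ and $g^{-1}T^{n'}$ both have fixed points in $Y_0$. They are then commuting isometries of $Y_0$, each lying in a compact subgroup. So $T^{n-n'}|_{Y_0}$ lies in a compact subgroup, which forces $n=n'$. The fixed point sets are $Z$-invariant. Hence, if $Z$ has finitely many orbits of components, $Y\setminus Y'$ contributes to \eqref{eq:fixed} for only finitely many $n$. If $g$ lies in a compact subgroup, then $T^ny=gy$ with $n\ne0$ already implies $y\in Y'$. In both cases we may assume that $Y=Y'$.

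On each component, some positive power of $T$ generates a dense subgroup of a compact abelian Lie group. After passing to a further power, that group is connected. There are finitely many $G$-orbits of components, so one power $T^q$ works for all of them. Then the closure of every $T^q$-orbit is connected.

For $n\ne0$, the set $Y^{g^{-1}T^n}$ is closed, discrete and $T$-invariant. So $T^q$ fixes it pointwise. It follows that this set depends only on $n$ modulo $q$, for $n\neq0$. We can therefore use the same $f$ in \eqref{eq:fixed} throughout a residue class. The determinant signs there are $+1$, since the derivatives are orthogonal. For $n$ and $n+jq$ non-zero we get
\[
\chi_{-n-jq}=\sum_{y\in Y^{g^{-1}T^n}}\psi_f^Y(y)\tr\big(gT^{-n}(T^{-q})^j|_{(E_1)_y}\big).
\]
The sum is finite and each $T^{-q}|_{(E_1)_y}$ is unitary. So this is a finite combination of sequences $w^j$ with $|w|=1$. Combining the residue classes by means of $q$th roots of unity proves the lemma.
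\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isom}]
The heat kernel of $M$ is the sum of the $\Z$-translates of the product heat kernel of $Y\times\R$. By Lemma \ref{lem:chi} we may take the $g$-trace term by term. On the exterior algebra of $\R$, the identity has supertrace $0$ and the number operator has supertrace $-1$. Therefore
\begin{equation}\label{eq:theta}
\cT(t)=-\frac1{\sqrt{4\pi t}}\sum_{n\in\Z}\chi_ne^{-n^2/4t}.
\end{equation}
For $\sigma>0$ and $n\ne0$,
\[
\int_0^\infty\frac{e^{-t\sigma^2-n^2/4t}}{\sqrt{4\pi t}}\frac{dt}t=\frac{e^{-|n|\sigma}}{|n|}.
\]
For $n=0$ the regularised integral is $\Gamma(-\frac12)\sigma/\sqrt{4\pi}=-\sigma$. By \eqref{eq:Rchi} and Fubini's theorem, \eqref{eq:HP} holds for every $\sigma>0$ at which \eqref{eq:Rchi} converges absolutely. This proves (I).

For (II), Lemma \ref{lem:structure} gives $\chi_{\mathrm{av}}=b_1$, where $b_1=0$ if $\lambda=1$ does not occur. It also gives
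\[
R^g(\sigma)=e^{P(e^{-\sigma})}\prod_\lambda\big((1-\lambda e^{-\sigma})(1-\bar\lambda e^{-\sigma})\big)^{-b_\lambda}
\]
for a polynomial $P$. This proves the claim about $R^g$. By Poisson summation,
\[
\frac1{\sqrt{4\pi t}}\sum_ne^{in\theta}e^{-n^2/4t}=\sum_je^{-t(\theta+2\pi j)^2}.
\]
So \eqref{eq:theta} shows that $\cT(t)=-\chi_{\mathrm{av}}+O(t^{-1/2})$ as $t\to\infty$. Hence the torsion is well-defined exactly when $\chi_{\mathrm{av}}=0$. In that case $T_g(\nabla^E,\sigma^2)\to T_g(\nabla^E)$ as $\sigma\downarrow0$, by dominated convergence. The $\chi_n$ are bounded, so \eqref{eq:HP} holds for all $\sigma>0$. Letting $\sigma\downarrow0$ gives \eqref{eq:Fried}.

For (III), the group $Z$ acts cocompactly on $Y$, so (II) applies. The semigroup property and the Cauchy--Schwarz inequality give
\[
|\cT(t)|\le\dim M\cdot\vol(G/Z)\int_M\psi(m)\tr e^{-t\Delta_E}(m,m)\,dm.
\]
For $t\ge2$, the trace on the right is the squared $L^2$-norm of $e^{-(t/2-1)\Delta_E}$ applied to $e^{-\Delta_E}(\cdot,m)$. It decreases to zero by the spectral theorem, because $\Delta_E$ has no kernel. Thus $\cT(t)\to0$, and $\chi_{\mathrm{av}}=0$.
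\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Discrete groups carry counting measure, and $E_1$ is the trivial line bundle unless stated otherwise. Let $A$ and $\lambda_0$ be as in Example \ref{ex:cat}.

(I) Let $G=\Z^2\rtimes\{\pm1\}$ act on $Y=\R^2$, with $g=-1$ and $T$ the identity. There are no non-zero $L^2$-harmonic forms on $M=\R^2\times S^1$. The conjugates of $g$ are the half-turns about the points of $\Z^2$. So \eqref{eq:fixed} gives $\chi_n=\sum_{y\in\Z^2}\psi^Y(y)=1/2$ for all $n$. Hence $R^g(\sigma)=(1-e^{-\sigma})^{-1}$.

(II) Let $Y=\mathbb T^2$, $E_1=Y\times\C^2$ and $T(y,w)=(-Ay,-w)$. The suspension flow is Anosov. Let $G=\mathrm{SU}(2)$ act trivially on $Y$ and by the standard representation on $\C^2$. The eigenvalues of $T$ are $-1$ on even cohomology and $\lambda_0^{\pm1}$ on odd cohomology. So $\Delta_E$ is invertible, with $c_{-1}=2\tr g$ and $c_{\lambda_0^{\pm1}}=-\tr g$. For $g=e$ the conjecture, which is then the classical one, holds by Theorem \ref{thm:cpt}(II). If $\tr g=1/2$, then \eqref{eq:cpt} and \eqref{eq:Rcpt} give
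\[
R^g(\sigma)=\frac{1-3e^{-\sigma}+e^{-2\sigma}}{(1+e^{-\sigma})^2},\qquad R^g(0)=-\frac14,\qquad T_g(\nabla^E)^2=\frac14.
\]

(III) This is a variant of Lott's computation for cyclic covers of mapping tori \cite{Lott}. Let $\widehat\Sigma$ be a connected infinite cyclic cover of a closed oriented surface $\Sigma$ of genus two. Let $S$ generate its deck group $G=\Z$. Take $Y=\widehat\Sigma\times\mathbb T^2$ and $T=S\times A$. Then $T$ has no periodic points, so $R^e\equiv1$.

The characters $S\mapsto e^{i\theta}$ define flat line bundles $E_\theta$ on $M/G$, which is the suspension of $1\times A$ on $\Sigma\times\mathbb T^2$. By Fourier decomposition, $\cT(t)$ is the mean over $\theta\in[-\pi,\pi]$ of $\Str(Fe^{-t\Delta_{E_\theta}})$. For $\theta\ne0$, the twisted cohomology of $\Sigma$ is two-dimensional and lies in degree one, and $T$ acts as $e^{i\theta}\otimes A$ on the cohomology of the fibre. So $E_\theta$ is acyclic, and \eqref{eq:cpt} for the trivial group gives
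\[
\log T_e(\nabla^{E_\theta})=4\log|1-e^{i\theta}|-2\log|1-\lambda_0e^{i\theta}|-2\log|1-\lambda_0^{-1}e^{i\theta}|.
\]
By analytic perturbation theory, the lowest eigenvalue of $\Delta_{E_\theta}$ is at least $C^{-1}|\theta|^j$ for some $j\ge1$. Hence $\Tr e^{-t\Delta_{E_\theta}}\le C'e^{-t|\theta|^j/C}$ for $t\ge1$, and the mean of this bound is $O(t^{-1/j})$. It follows that $\Delta_E$ has no kernel, that its torsion is well-defined, and that we may interchange the $t$- and $\theta$-integrals. Jensen's formula now gives $T_e(\nabla^E)=\lambda_0^{-2}$.

(IV) Let $G=\langle g,h\mid hgh^{-1}=g^2\rangle$ act on the discrete space $Y=G$ by left translation, and let $Ty=yg$. Then $M$ is a disjoint union of lines, so $\Delta_E$ has no kernel. Take $\psi^Y$ to be the indicator function of $e$. By \eqref{eq:fixed}, $\chi_{-n}=1$ if $g^n$ is conjugate to $g$, and $\chi_{-n}=0$ otherwise. In $G\cong\Z[\frac12]\rtimes\Z$, the first case occurs exactly for $n=1,2,4,8,\dots$. Thus
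\[
\log R^g(\sigma)=\sum_{j\ge0}2^{-j}e^{-2^j\sigma}.
\]
By Hadamard's gap theorem, the logarithmic derivative of $R^g$ has the imaginary axis as a natural boundary. So $R^g$ has no meromorphic continuation across any point of that axis.
\end{proof}

\end{document}
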